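# Optimal Rates of Price Discovery in Iterative Combinatorial Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many rounds an iterative combinatorial auction needs to approach optimal prices when bidders follow a random utility model. With $n$ bidders and $m$ items, accuracy $\epsilon$ takes $\Theta(n^3\Gamma/\epsilon^2)$ rounds. Here $\Gamma=\ln m$ for item prices, $\Gamma=m^{r-1}$ for polynomial prices of fixed degree $r\ge2$, and $\Gamma=\ell$ for bundle prices on a worst-case family of $\ell$ bundles. For an arbitrary pricing scheme, $\Gamma$ is at most the number of price parameters. The upper bounds improve those of Abernethy, Lahaie and Telgarsky, whose dependence on $m$ and $\ell$ is $m^4$, $m^{4r}$ and $\ell^2$ respectively, and they extend to adversarial bidding. The lower bounds hold even if the auctioneer observes the valuations. They give the separation between pricing schemes that those authors left open.

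## 1. Introduction.

An iterative combinatorial auction sells several items together by posting prices, collecting the bundles demanded at those prices, and revising the prices. Every round costs the bidders time and effort, so the number of rounds is a basic measure of a design. That number depends on how prices are represented. Item prices are compact, but may fail to clear a market with complements. Bundle prices are flexible, but a bid on one bundle says little about the price of another. Polynomial prices lie in between.

Abernethy, Lahaie and Telgarsky [2016], hereafter ALT, quantified this trade-off for auctions based on the subgradient method. Their bounds grow polynomially with the number of price parameters. They asked for lower bounds, without which one cannot conclude that richer prices are really slower.

This paper gives matching upper and lower bounds in their stochastic model. The table shows the number of rounds needed to come within $\epsilon V$ of the optimal pricing objective, where $V$ is the scale of the valuations. Each entry is to be multiplied by $\epsilon^{-2}$. The degree $r$ and the confidence level are fixed, and logarithmic factors are dropped from the ALT column only.

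| Prices | ALT | Upper bound here | Lower bound here |
|---|---|---|---|
| Item, on all bundles | $n^2m^4+n^4m^2$ | $n^3\ln m$ | $n^3\ln m$ |
| Degree $r\ge2$, on all bundles | $n^2m^{4r}+n^4m^{2r}$ | $n^3m^{r-1}$ | $n^3m^{r-1}$ |
| Bundle, on $\ell$ bundles | $m^2+n^4\ell^2$ | $n^3\ell$ | $n^3\ell$ (worst family) |
| Any scheme with $d$ parameters | no explicit bound | $n^3d$ | $n^3d$ (worst scheme) |

Each additional degree beyond two therefore costs a factor of order $m$. The number of parameters, however, overstates the cost of both item and polynomial prices.

The upper bounds rest on an economic observation. The error of a first-order method is governed by the squared norms of the bids. We treat the squared norm of a bundle as a fictitious valuation and consider prices that clear the fictitious market. An auction with low regret against those prices cannot receive large bids very often. For the lower bounds, we construct many polynomial prices that share the same revenue-maximizing allocations but divide the revenue differently among the winners.

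Sections 2 and 3 set up the model and the geometry of the pricing problem, and Section 4 specifies the auction. Section 5 contains the main results, Section 6 treats arbitrary bidding, and Section 7 lists what remains open. The main text sketches the arguments, and the appendices prove them.

**Related work.** The linear programming view of combinatorial auctions is developed by Bikhchandani and Ostroy [2002] and de Vries et al. [2007]. Polynomial prices are studied by Lahaie [2011] and Lahaie and Lubin [2025]. Learning-based designs reduce the number of rounds in experiments [Brero et al. 2019]. Our model and objective are those of ALT, whose rates are the best we know of for this problem.

Several results concern neighboring problems. Roth et al. [2017] learn welfare-maximizing item prices from stochastic demand in polynomially many rounds. Hsu et al. [2016] bound the sample size at which Walrasian prices generalize. For fixed valuations, Paes Leme and Wong [2017] compute Walrasian prices from aggregate demand by cutting planes, and Nisan and Segal [2006] prove communication lower bounds for efficient allocation.

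Our update is composite dual averaging [Nesterov 2009; Xiao 2010]. We combine it with D-optimal design [Kiefer and Wolfowitz 1960], multiplicative updates [Kivinen and Warmuth 1997], and the Bohnenblust–Hille inequality, which Eskenazis and Ivanisvili [2022] brought to learning theory. Bounding regret in terms of itself is familiar from small-loss analyses. The statistical part of the lower bound follows the usual reduction to testing [Tsybakov 2009; Agarwal et al. 2012]. The construction uses linearity testing [Blum et al. 1993] and a norm bound for sparse random tensors, proved by the light–heavy method of Kahn and Szemerédi [Friedman et al. 1989]. Closely related tensor bounds are due to Lucca and Pesenti [2026] and Zhou and Zhu [2026].

## 2. The formal model.

There are $n$ agents and $m$ items. The agents may bid on a family $X$ of $\ell$ nonempty bundles. We call $X$ *complete* if it contains every nonempty bundle. The empty bundle has value and price zero.

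**Notation.** A vector $a\in\mathbf R^{n\ell}$ has entries $a_i(x)$ for $i\in[n]$ and $x\in X$, and $|a|$ is its entrywise absolute value. We identify a bundle with its indicator vector when convenient.

The joint consumption set is
$$H=\Big\{q\in\mathbf R^{n\ell}_{\ge0}:\ \sum_{x\in X} q_i(x)\le1\text{ for all } i\Big\}.$$
The production set $F\subseteq H$ is the convex hull of the integer points of $H$ that assign pairwise disjoint bundles. Valuations $v$ and prices $p$ lie in $\mathbf R^{n\ell}$, and utilities are quasi-linear. A bid is an integer point $b\in H$. It is *consistent* with $v$ at prices $p$ if it maximizes $(v-p)^\top b$ over $H$.

**Price representation.** A pricing scheme is a matrix $G\in\mathbf R^{n\ell\times d}$ with rows $G_i(x)$, and its prices are $p=Gw$. We assume that $G$ has rank $d$. Otherwise we restrict $w$ to the row space of $G$, which changes neither the available prices nor the optimal values below. The main examples are anonymous.

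- **Linear (item).** $p(x)=\sum_{j\in x}w_j$.
- **Bundle.** $p(x)=w_x$, so $d=\ell$.
- **Polynomial of degree $r$.** $p(x)=\sum_{S\subseteq x,\ 1\le|S|\le r}w_S$, so $d\le m^r$.

Statements about a general $G$ also cover personalized prices.

## 3. Allocation and pricing.

The indirect utilities of the agents and the seller are
$$u(p;v)=\max_{q\in H}(v-p)^\top q,\qquad s(p)=\max_{q\in F}p^\top q.$$
Both are nonnegative and convex in $p$. For a regularization weight $\lambda\ge0$, the pricing objective is
$$\mathscr D_\lambda(w;v)=u(Gw;v)+s_\lambda(w),\qquad s_\lambda(w)=s(Gw)+\tfrac\lambda2\|w\|_2^2 .$$
When $\lambda=0$ and the scheme contains clearing prices, they are exactly the minimizers.

Fix a scale $V>0$, and put
$$P=nV,\qquad K=\{w:\mathscr D_\lambda(w;0)\le2P\}.$$
The auctioneer knows $K$, and need not look outside it.

**Proposition 3.1.** *The set $K$ is compact and convex. For $w\in K$, $p=Gw$ and $b\in H$,*
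$$\|p\|_\infty\le2P,\qquad b^\top|p|\le b^\top p+2u(p;0).\tag{1}$$
*If $v$ is random with $\mathbf E\|v\|_\infty\le V$, then $f(w)=\mathbf E\,\mathscr D_\lambda(w;v)$ attains its minimum, every minimizer lies in $K$, and $0\le f\le3P$ on $K$.*

Pricing is dual to a relaxed allocation problem [ALT, Section 3]. Define $c(q)=\sup_w\{q^\top Gw-s_\lambda(w)\}$. This function is closed, convex and nonnegative, and it vanishes on $F$. Since $H$ is compact, the minimax theorem gives the duality in the form
$$\min_w\mathscr D_\lambda(w;v)=\max_{q\in H}\{v^\top q-c(q)\}.\tag{2}$$

The next definition describes the geometry that the auction needs.

**Definition 3.2.** A *certificate of complexity $\Gamma$* consists of a norm on $\mathbf R^d$, a differentiable function $\Phi$ that is 1-strongly convex in that norm, a number $\beta>0$, and a vector $z\in\mathbf R^d$, such that
$$0\le\Phi\le6\beta\Gamma P\ \text{ on }K,\qquad \mathscr D_\lambda(z;\beta\tau)\le P.$$
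Here $\tau$ is the valuation $\tau_i(x)=\|G_i(x)\|_*^2$, and $\|\cdot\|_*$ is the dual norm.

The first condition says that $K$ is small in the norm. The second says that the prices $Gz$ certify low welfare in the fictitious market with valuation $\beta\tau$.

**Proposition 3.3.** *Let $\lambda\ge0$.*

- *Every scheme has a certificate of complexity $d$.*
- *If $X$ is complete, polynomial prices of degree $r\ge2$ have a certificate of complexity $C^rm^{r-1}$, where $C$ is an absolute constant.*

For the first claim we choose a D-optimal design among relaxed allocations. Its optimality condition bounds the welfare of $\tau$, and (2) supplies $z$. For the second we use the $\ell_{2r/(r+1)}$ norm, in which the coefficients of a bounded polynomial are bounded independently of $m$. There $z$ is a uniform item price.

## 4. Iterative auction.

The auction in Figure 1 is specified by a domain $\mathcal W$, a potential $\Phi$, a scale $\beta$, and a parameter $\alpha\in(0,1]$.

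> Set $\eta=\alpha\beta/n$. In each round $t=1,\dots,T$:
>
> 1. Compute
> $$w^t\in\arg\min_{w\in\mathcal W}\Big\{t\,s_\lambda(w)-\sum_{k<t}(b^k)^\top Gw+\Phi(w)/\eta\Big\}.$$
> 2. Post the prices $p^t=Gw^t$.
> 3. Receive the bid $b^t$.
>
> Output $\hat w=\frac1T\sum_t w^t$.

*Figure 1. Dual averaging auction.*

We use three configurations, each with an associated complexity $\Gamma$.

- **(A) Any scheme and any $X$.** Take $\mathcal W=K$, the first certificate of Proposition 3.3, and $\Gamma=d$.
- **(B) Degree $r\ge2$ and complete $X$.** Take $\mathcal W=K$, the second certificate, and $\Gamma=C^rm^{r-1}$.
- **(C) Item prices and complete $X$.** Take $\mathcal W=K\cap\mathbf R^m_{\ge0}$, $\beta=1$, $\Gamma=\ln(em)$, and
$$\Phi(w)=\sum_{j=1}^m\big(w_j\ln(w_j/w_0)-w_j+w_0\big),\qquad w_0=2P/m .$$

In each case $\mathcal W$ contains a minimizer of the function $f$ of Proposition 3.1. In (C) this holds because $s(Gw)=\sum_j\max\{w_j,0\}$, so raising negative item prices to zero increases no term of the objective.

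Define the losses, the regret, and the amount bid in round $t$ by
$$L_t(w)=s_\lambda(w)-(b^t)^\top Gw,\qquad R_T=\sum_tL_t(w^t)-\min_{w\in\mathcal W}\sum_tL_t(w),\qquad y_t=\max\{0,(b^t)^\top p^t\}.$$
If $b^t$ is consistent with $v^t$, the definition of $u$ gives, for every $w$,
$$\mathscr D_\lambda(w^t;v^t)-\mathscr D_\lambda(w;v^t)\le L_t(w^t)-L_t(w),\qquad y_t\le n\|v^t\|_\infty .\tag{3}$$

**Proposition 4.1.** *In each configuration, every sequence of bids satisfies*
$$R_T\le\frac{12n\Gamma P}{\alpha}+\alpha\Big(PT+\sum_ty_t\Big).$$

To see why, note that the standard regret bound involves $\sum_t\tau^\top b^t$. The certificate bounds this sum through the losses of $z$, and those losses are bounded through the regret itself. Solving the resulting inequality gives the claim.

**Implementation.** The bidders only answer demand queries, as in ALT. The auctioneer does more work than in a subgradient step, because each round requires a convex program involving winner determination. We count rounds and make no claim about running time. Restarting with doubled horizons removes the need to know $T$, at the cost of a constant factor.

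## 5. Stochastic bidding.

In the stochastic model, the profiles $v^1,v^2,\dots$ are drawn independently from an unknown distribution $\nu$, and $b^t$ is consistent with $v^t$ at $p^t$. Valuations may be correlated across agents and bundles, and ties may be broken arbitrarily. We write
$$f(w)=\mathbf E_\nu\mathscr D_\lambda(w;v),\qquad \operatorname{gap}(w)=f(w)-\min f .$$

**Theorem 5.1.** *Let $\mathbf E_\nu\|v\|_\infty\le V$, $\lambda\ge0$ and $\delta\in(0,1)$. Run the auction in configuration (A), (B) or (C) with*
$$\alpha=\min\Big\{1,\sqrt{n(\Gamma+\ln(1/\delta))/T}\Big\}.$$
*Then, with probability at least $1-\delta$,*
$$\operatorname{gap}(\hat w)\le\frac1T\sum_{t=1}^T\operatorname{gap}(w^t)\le39\,nV\min\left\{1,\sqrt{\frac{n(\Gamma+\ln(1/\delta))}{T}}\right\}.$$

Under the same moment assumption, and for $\lambda\le1/V$, ALT prove the bound $O\big(\kappa^2V\ln T\sqrt{\ln(1/\delta)/T}\big)$. Their $\kappa$ is $O(\sqrt m+n\sqrt\ell)$ for bundle prices and $O(\sqrt n\,m^r+n2^rm^{r/2})$ for degree $r$. Configuration (A) improves both bounds for every $X$.

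Some improvement is available simply by retuning the subgradient method. Its gradients have Euclidean norm $O(n)$ and $O(nm^{r/2})$ in the two cases, which leads to $n^4\ell/\epsilon^2$ and $n^4m^{2r}/\epsilon^2$ rounds for fixed $r$ and $\lambda=0$. Theorem 5.1 saves a further factor $n$ in the first case and $nm^{r+1}$ in the second, for $r\ge2$ and complete $X$.

The proof converts Proposition 4.1 into a statement about $f$ by a martingale inequality. The conditional variance is again bounded in terms of the quantity being estimated.

For $\lambda>0$, strong convexity gives $\frac\lambda2\|\hat w-\bar w\|_2^2\le\operatorname{gap}(\hat w)$, where $\bar w$ is the minimizer. Hence the prices converge as well.

**Corollary 5.2.** *If $\lambda>0$ in Theorem 5.1, then with probability at least $1-\delta$,*
$$\|G\hat w-G\bar w\|_\infty\le\max_{i,x}\|G_i(x)\|_2\,\sqrt{78\,nV\alpha/\lambda}.$$

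We now show that Theorem 5.1 is optimal. A *procedure* is any randomized map from $(v^1,\dots,v^T)$ to a parameter $\hat w$. A procedure can simulate the bids, so every $T$-round auction is a procedure.

**Theorem 5.3.** *Let $n\ge3$, $m\ge2$, $\lambda=0$, $T\ge1$ and $0<\delta\le1/8$. Consider one of the following cases.*

- *Item prices, with $X$ complete and $\Gamma_0=\ln m$.*
- *Polynomial prices of degree $r\ge2$, with $X$ complete and $\Gamma_0=m^{r-1}$.*
- *Bundle prices, where $m$ is even and $X$ contains $\Gamma_0\ge1$ complementary pairs of bundles of size $m/2$.*

*For every procedure there is a distribution $\nu$ with $\mathbf E_\nu\|v\|_\infty=V$ such that, with probability greater than $\delta$,*
$$\operatorname{gap}(\hat w)\ge c_0\,nV\min\left\{1,\sqrt{\frac{n(\Gamma_0+\ln(1/\delta))}{T}}\right\}.$$
*The constant $c_0>0$ depends only on $r$ in the second case and is absolute in the others.*

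For item prices and for each fixed degree, the two theorems agree up to constants in all of $n,m,V,T$ and $\delta$. For bundle prices they agree when $X$ consists of complementary pairs of size $m/2$, so that $\Gamma_0=\ell/2$. For complete $X$, they place the complexity of bundle prices between order $2^m/\sqrt m$ and $2^m$.

The hard distributions use single-minded agents. In a fraction of order $1/n$ of the rounds, all agents want the same bundle and value it at order $nV$. In particular, valuations are bounded by $O(V)$ when $n$ is fixed. The desired bundle comes from one of many tied allocations, and a small unknown bias determines how each allocation's revenue should be divided. The main difficulty is to make order $m^{r-1}$ allocations tie exactly under degree-$r$ prices while leaving these divisions free.

**Bias-Variance.** ALT interpret the optimal objective value of a scheme as its bias and the convergence rate as its variance. Theorems 5.1 and 5.3 identify the variance term. On the complete bundle space it is governed by $\ln m$, $m$, $m^2,\dots$ for degrees $1,2,3,\dots$, although the numbers of parameters have order $m$, $m^2$, $m^3,\dots$. Pairwise complementarities can thus be priced in a number of rounds linear in the number of items.

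## 6. Arbitrary bidding.

Proposition 4.1 makes no probabilistic assumption, so it also applies when bids are chosen adversarially after the prices are seen.

**Theorem 6.1.** *Let $\lambda\ge0$. Suppose each $b^t$ is consistent with some $v^t$ at $p^t$, where $\frac1T\sum_t\|v^t\|_\infty\le V$. In each configuration, the choice $\alpha=\min\{1,\sqrt{n\Gamma/T}\}$ gives*
$$\frac1T\sum_t\mathscr D_\lambda(w^t;v^t)-\min_w\frac1T\sum_t\mathscr D_\lambda(w;v^t)\le14\,nV\min\Big\{1,\sqrt{n\Gamma/T}\Big\}.$$
*If a single $v$ with $\|v\|_\infty\le V$ is consistent with all the bids, the same bound holds for $\mathscr D_\lambda(\hat w;v)-\min_w\mathscr D_\lambda(w;v)$.*

The corresponding bound of ALT is $O(\kappa^2V\ln T/\sqrt T)$, with rounds weighted by their step sizes. Consistency with a single valuation is the property that their revealed preference activity rule is designed to enforce. We do not claim optimality for a fixed valuation, where cutting-plane methods are faster at high accuracy.

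## 7. Conclusion.

We have found the minimax rate of price discovery under stochastic bidding for item prices, polynomial prices of each fixed degree, and bundle prices on a worst-case family. More expressive prices do require more rounds, however the auction elicits information.

Some questions remain. Our constants do not match when the degree grows with $m$, and a factor $\sqrt m$ in the number of rounds remains for bundle prices on the complete family. The lower bounds concern $\lambda=0$ and use correlated agents, so faster rates may hold under regularization or independence. It is also open whether the optimal rates can be attained with one winner determination per round, or with ascending prices.

# APPENDIX

## A. Deferred proofs.

The proofs follow the order of the main text and use the lemmas of Appendix B.

**Proof of Proposition 3.1.** Every coordinate vector lies in $F\subseteq H$, so $-u(p;0)\le p_i(x)\le s(p)$. This gives $\|p\|_\infty\le2P$. Since $G$ is injective, the closed convex set $K$ is compact.

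Let $p^-$ be the negative part of $p$. Then $|p|=p+2p^-$ and $b^\top p^-\le\sum_i\max_xp_i^-(x)=u(p;0)$, which proves (1).

Finally, $|u(p;v)-u(p;0)|\le n\|v\|_\infty$, so $|f-\mathscr D_\lambda(\cdot\,;0)|\le P$. Hence $f(0)\le P$, the set $\{f\le P\}$ lies in $K$, and $f\le3P$ on $K$. As $f$ is continuous and nonnegative, the claims follow. ∎

**Proof of Proposition 3.3.** *General schemes.* The set $\mathcal M=\{q\in H:c(q)\le P\}$ is compact and convex. It contains $F$, and hence a strictly positive vector. Let $\mu$ maximize $\det A$ over $\mathcal M$, where $A=G^\top\operatorname{diag}(\mu)G$. Then $A$ is positive definite. Take
$$\|w\|^2=w^\top Aw,\qquad\Phi(w)=\tfrac12\|w\|^2,\qquad\beta=P/d .$$
For $w\in K$ and $p=Gw$, the condition $c(\mu)\le P$ gives $\mu^\top p\le s_\lambda(w)+P$. By (1),
$$\Phi(w)\le P\,\mu^\top|p|\le P\big(s_\lambda(w)+P+2u(p;0)\big)\le5P^2=5\beta dP .$$

The gradient of $\ln\det A$ with respect to $\mu$ is $\tau$, and $\tau^\top\mu=\operatorname{tr}(A^{-1}A)=d$. Optimality of $\mu$ therefore gives $\beta\tau^\top q\le P$ for all $q\in\mathcal M$.

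If instead $q\in H$ has $P<c(q)<\infty$, then $Pq/c(q)\in\mathcal M$, because $c$ is convex and $c(0)=0$. In that case $\beta\tau^\top q\le c(q)$. Thus $\beta\tau^\top q-c(q)\le P$ on all of $H$, and (2) provides $z$ with $\mathscr D_\lambda(z;\beta\tau)\le P$.

*Polynomial prices.* Let $\rho=2r/(r+1)\in[4/3,2)$. The function $\frac12\|\cdot\|_\rho^2$ is $(\rho-1)$-strongly convex in $\|\cdot\|_\rho$ [Ball et al. 1994]. So $\Phi=\frac32\|\cdot\|_\rho^2$ is 1-strongly convex. Put
$$\theta=\min\{P,\sqrt{mP/\lambda}\},\qquad\beta=\theta/(2m^{r-1}),$$
with $\theta=P$ if $\lambda=0$.

On $K$, Lemma B.1 and (1) give $\|w\|_\rho\le2C_0^rP$. If $\lambda>0$, Hölder's inequality also gives $\|w\|_\rho\le d^{1/(2r)}\|w\|_2\le2\sqrt{mP/\lambda}$. Hence
$$\Phi\le6C_0^{2r}\theta^2\le6\beta\Gamma P\quad\text{on }K,\qquad\text{for every }\Gamma\ge2C_0^{2r}m^{r-1}.$$

The dual exponent is $2r/(r-1)$, and $G_i(x)$ is a 0-1 vector with at most $|x|^r$ ones. Thus $\tau_i(x)\le|x|^{r-1}\le m^{r-2}|x|$. Let $z$ charge $\theta/(2m)$ per item, with all other coefficients zero. Then $\beta\tau\le Gz$ entrywise, so $u(Gz;\beta\tau)=0$ and
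$$\mathscr D_\lambda(z;\beta\tau)=\frac\theta2+\frac{\lambda\theta^2}{8m}\le P.\qquad∎$$

**Proof of Proposition 4.1.** Write $g^t=G^\top b^t$.

*Configurations (A) and (B).* By strong convexity, the $t$-th summand in Lemma B.2 is at most $\frac\eta2\|g^t\|_*^2$. The triangle inequality, Cauchy–Schwarz and the certificate give
$$\|g^t\|_*^2\le n\,\tau^\top b^t\le\frac n\beta\big(P-L_t(z)\big).$$
Since $\tau\ge0$, we have $\mathscr D_\lambda(z;0)\le P$, so $z\in K$. The definition of regret and $s_\lambda\ge0$ then give
$$-\sum_tL_t(z)\le R_T-\sum_tL_t(w^t)\le R_T+\sum_ty_t .$$
With $\eta=\alpha\beta/n$, Lemma B.2 yields
$$R_T\le\frac{6n\Gamma P}\alpha+\frac\alpha2\Big(PT+\sum_ty_t+R_T\Big).$$
Rearranging and using $\alpha\le1$ proves the claim.

*Configuration (C).* On $\mathcal W$ we have $\sum_jw_j\le2P$, so $0\le\Phi\le2P\ln(em)$. The iterates are strictly positive, because $\mathcal W$ contains a strictly positive vector and $\Phi$ has slope $-\infty$ at a zero coordinate.

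Maximize the $t$-th summand in Lemma B.2 over the whole orthant. Since $0\le g_j^t\le n$ and $\eta=\alpha/n$, the result is
$$\frac1\eta\sum_jw_j^t\big(e^{\eta g_j^t}-1-\eta g_j^t\big)\le\eta\sum_jw_j^t(g_j^t)^2\le\alpha\,(b^t)^\top p^t=\alpha y_t.$$
Therefore $R_T\le2n\Gamma P/\alpha+\alpha\sum_ty_t$. ∎

**Proof of Theorem 5.1.** The first inequality is convexity. Let $\Lambda=\Gamma+\ln(1/\delta)$. If $n\Lambda>T$, Proposition 3.1 bounds every gap by $3P$. So assume $\alpha=\sqrt{n\Lambda/T}$.

Fix a minimizer $\bar w\in\mathcal W$ and put $\bar p=G\bar w$. Let $\mathbf E_t$ denote expectation given the rounds before $t$, and define
$$Z_t=(b^t)^\top(\bar p-p^t),\qquad \Delta_t=\mathbf E_t[L_t(w^t)-L_t(\bar w)]=s_\lambda(w^t)-s_\lambda(\bar w)+\mathbf E_tZ_t .$$
By (3), $\Delta_t\ge\operatorname{gap}(w^t)\ge0$ and $\mathbf E_ty_t\le P$. Set $\Xi_t=\alpha y_t-Z_t$. Proposition 4.1 gives
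$$\sum_t\Delta_t\le R_T+\sum_t(\mathbf E_tZ_t-Z_t)\le\frac{12n\Gamma P}\alpha+2\alpha PT+\sum_t(\Xi_t-\mathbf E_t\Xi_t).\tag{4}$$

We next bound the second moments. By (1), $|Z_t|\le4nP$ and $y_t\le2nP$, so $|\Xi_t|\le6nP$. Also by (1),
$$\begin{aligned}\mathbf E_t|Z_t|&\le\mathbf E_tZ_t+2\,\mathbf E_t(b^t)^\top p^t+2u(\bar p;0)+2u(p^t;0)\\&\le\Delta_t+2P+\big(s_\lambda(\bar w)+2u(\bar p;0)\big)+2u(p^t;0)\le\Delta_t+10P .\end{aligned}$$
Hence $\mathbf E_t\Xi_t^2\le6nP(\Delta_t+11P)$.

Let $\gamma=\alpha/(12nP)$. Since $e^a\le1+a+a^2$ for $|a|\le1$, the process
$$\exp\sum_{k\le t}\big(\gamma(\Xi_k-\mathbf E_k\Xi_k)-\gamma^2\mathbf E_k\Xi_k^2\big)$$
is a supermartingale. By Markov's inequality, with probability at least $1-\delta$,
$$\sum_t(\Xi_t-\mathbf E_t\Xi_t)\le\frac\alpha2\sum_t(\Delta_t+11P)+\frac{12nP\ln(1/\delta)}\alpha .$$
Substituting into (4) and using $\alpha\le1$,
$$\frac1T\sum_t\Delta_t\le\frac{24nP\Lambda}{\alpha T}+15\alpha P=39\alpha P.\qquad∎$$

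**Proof of Theorem 5.3.** We exhibit tied families, as defined before Lemma B.3.

For item prices, let $N=\lfloor\log_2m\rfloor$ and label $2^N$ of the items by $\{\pm1\}^N$. Let $a_{k,1}$ and $a_{k,2}$ consist of the items whose $k$-th sign is $+1$ and $-1$ respectively. Let $p_\sigma$ charge 1 for the item labeled $\sigma$ and 0 for the others. This is a tied family with margin 1 in which every sign vector is good.

For bundle prices, let $(a_{k,1},a_{k,2})$ be the $N=\Gamma_0$ complementary pairs. Let $p_\sigma$ equal 1 on $a_{k,1}$ when $\sigma_k=1$, on $a_{k,2}$ when $\sigma_k=-1$, and on all bundles of size greater than $m/2$. Let it equal 0 elsewhere. Any two bundles of price 1 intersect, so $s(p_\sigma)=1$. Again the margin is 1 and every sign vector is good.

For degree $r\ge2$ and $m\ge28r+3$, Lemma B.4 gives a tied family of size $\Omega_r(m^{r-1})$ and margin $\Omega_r(1)$.

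Keeping only $k=1$ in the first two constructions gives a family to which Lemma B.3(ii) applies. This covers polynomial prices too, since they include item prices. We obtain the claimed bound with $\ln(1/\delta)$ in place of $\Gamma_0+\ln(1/\delta)$.

If $\Gamma_0$ exceeds a suitable constant, depending on $r$ in the polynomial case, Lemma B.3(i) gives the bound with $\Gamma_0$ in that place. We then use the larger of the two bounds. Otherwise the first bound suffices, since $\ln(1/\delta)\ge2$. ∎

**Proof of Theorem 6.1.** If $n\Gamma>T$, use $0\le\mathscr D_\lambda$ and $\mathscr D_\lambda(w^t;v^t)\le2P+n\|v^t\|_\infty$.

Otherwise, apply Proposition 3.1 to the empirical distribution of the $v^t$. It shows that the minimum is attained in $\mathcal W$. By (3), the left side is at most $R_T/T$, and $\sum_ty_t\le PT$. Proposition 4.1 then gives $R_T/T\le14\alpha P$. The last claim follows by taking $v^t=v$ and using convexity. ∎

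## B. Technical lemmas.

The first two lemmas are standard tools for the upper bounds. The third reduces lower bounds to a combinatorial construction. The last two carry out that construction for polynomial prices.

**Lemma B.1.** *There is an absolute constant $C_0\ge1$ such that, for $r\ge2$, every $p(x)=\sum_{1\le|S|\le r}w_S\prod_{j\in S}x_j$ satisfies*
$$\|w\|_{2r/(r+1)}\le C_0^r\max_{x\in\{0,1\}^m}|p(x)|.$$

*Proof.* The Boolean Bohnenblust–Hille inequality [Defant et al. 2019] states that, for an absolute constant $C'$,
$$\|w\|_{2r/(r+1)}\le (C')^{\sqrt{r\ln r}}\max_{y\in\{\pm1\}^m}|p(y)|.$$
Suppose $|p|\le1$ on $\{0,1\}^m$, and hence on $[0,1]^m$ by multilinearity. For $y\in\{\pm1\}^m$, consider
$$t\mapsto p\big(\tfrac12\mathbf 1+\tfrac t3(y-\tfrac12\mathbf 1)\big).$$
This polynomial has degree at most $r$ and is bounded by 1 on $[-1,1]$. Its value at $t=3$ is $p(y)$. The extremal property of the Chebyshev polynomials gives $|p(y)|\le(3+\sqrt8)^r\le6^r$. ∎

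**Lemma B.2.** *In Figure 1, suppose $\Phi\ge0$ is convex and is differentiable at every iterate. Let $g^t=G^\top b^t$ and $D_\Phi(w,w')=\Phi(w)-\Phi(w')-\nabla\Phi(w')^\top(w-w')$. Then*
$$R_T\le\frac{\max_{\mathcal W}\Phi}\eta+\sum_t\max_{w\in\mathcal W}\Big\{(g^t)^\top(w-w^t)-\frac{D_\Phi(w,w^t)}\eta\Big\}.$$

*Proof.* Let $\Psi_t=\Phi/\eta+\sum_{k\le t}L_k$. The point $w^t$ minimizes $\Psi_{t-1}+s_\lambda$, which is $\Phi/\eta$ plus a convex function. First-order optimality gives, for $w\in\mathcal W$,
$$\Psi_t(w)\ge\Psi_{t-1}(w^t)+L_t(w^t)+\frac{D_\Phi(w,w^t)}\eta-(g^t)^\top(w-w^t).$$
Minimize over $w$, bound $\Psi_{t-1}(w^t)$ below by $\min\Psi_{t-1}$, and sum over $t$. The claim follows from $\min\Psi_0\ge0$ and $\min\Psi_T\le\max\Phi/\eta+\min\sum_tL_t$, with all extrema taken over $\mathcal W$. ∎

A *tied family* of size $N$ and margin $\gamma\in(0,1]$ consists of $N$ tuples $(a_{k,1},\dots,a_{k,h})$, where $2\le h\le n$. The bundles in each tuple belong to $X$ and are pairwise disjoint. We require at least half of the vectors $\sigma\in\{\pm1\}^N$ to be *good*, meaning that the scheme contains anonymous prices $p_\sigma$ with the following properties for all $k$ and $i$.

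- **(a)** $p_\sigma\ge0$, and $p_\sigma(x)\ge p_\sigma(a_{k,i})$ whenever $x\supseteq a_{k,i}$.
- **(b)** $\sum_ip_\sigma(a_{k,i})=s(p_\sigma)\le1$.
- **(c)** $\sigma_k\big(p_\sigma(a_{k,1})-p_\sigma(a_{k,2})\big)\ge\gamma$.

**Lemma B.3.** *Let $\lambda=0$, fix a tied family, and put $W=nV/h$. In each case below, every procedure has the stated gap for some $\nu$ with $\mathbf E_\nu\|v\|_\infty=V$.*

1. *(i) If $N\gamma^2\ge64$, the gap is at least $\frac{\gamma^2W}{24}\min\{1,\sqrt{nN/T}\}$ with probability at least $1/4$.*
2. *(ii) If $N=\gamma=1$, both signs are good, and $\delta\le1/8$, the gap is at least $\frac W4\min\{1,\sqrt{n\ln(1/\delta)/T}\}$ with probability greater than $\delta$.*

*Proof.* In a round of type $(k,i)$, all agents have the valuation $W\cdot\mathbf 1[x\supseteq a_{k,i}]$. Under $\nu_0$, each type has probability $1/(nN)$. With the remaining probability $1-h/n$, all valuations are zero.

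For $\epsilon\in(0,1/4]$, obtain $\nu_\sigma$ by multiplying the probabilities of types $(k,1)$ and $(k,2)$ by $1+\epsilon\sigma_k$ and $1-\epsilon\sigma_k$ respectively. All these distributions have $\mathbf E\|v\|_\infty=V$. We may let the procedure observe the types.

Let $\psi_{k,i}(p)$ be the indirect utility of one agent of type $(k,i)$, and let $\psi_0(p)$ be that of an agent with zero valuation. Put $Y_k=\psi_{k,1}-\psi_{k,2}$. Since $\psi_0\le\psi_{k,i}\le\psi_0+W$, we have $|Y_k|\le W$. The objective under $\nu_\sigma$ is
$$\Big[s(p)+\frac1N\sum_{k,i}\psi_{k,i}(p)+(n-h)\psi_0(p)\Big]+\frac\epsilon N\sum_k\sigma_kY_k(p).$$
The bracket is always at least $hW$, because $\psi_{k,i}(p)\ge W-p(a_{k,i})$ and $s(p)\ge\sum_ip(a_{k,i})$.

Now let $\sigma$ be good and $p=Wp_\sigma$. By (a) and (b), $\psi_0(p)=0$ and $\psi_{k,i}(p)=W-p(a_{k,i})$, and the bracket equals $hW$. By (c), the last term is at most $-\epsilon\gamma W$. The output prices $\hat p=G\hat w$ therefore satisfy
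$$\operatorname{gap}(\hat w)\ge\epsilon\Big(\gamma W+\frac1N\sum_k\sigma_kY_k(\hat p)\Big)\qquad\text{for good }\sigma.\tag{5}$$

*(i)* Take $\epsilon=\frac\gamma{12}\min\{1,\sqrt{nN/T}\}$ and let $\sigma$ be uniform. Let $\mathbb P$ and $\mathbb Q$ be the laws of $(\sigma,\hat p)$ when the data come from $\nu_\sigma$ and $\nu_0$ respectively. Bounding relative entropy by the $\chi^2$ divergence of the types gives
$$\mathrm{KL}(\mathbb P\|\mathbb Q)\le2T\epsilon^2/n\le N\gamma^2/72.$$
Let $\mathcal E$ be the event $\frac1N\sum_k\sigma_kY_k(\hat p)\le-\gamma W/2$. Under $\mathbb Q$, the signs are independent of $\hat p$, so Hoeffding's inequality gives $\mathbb Q(\mathcal E)\le e^{-N\gamma^2/8}$. By the data processing inequality,
$$\mathbb P(\mathcal E)\le\frac{\mathrm{KL}(\mathbb P\|\mathbb Q)+\ln2}{N\gamma^2/8}\le\frac19+\frac{\ln2}8<\frac14 .$$
Thus, with probability at least $1/4$, $\sigma$ is good and $\mathcal E$ fails. In that event (5) gives a gap of at least $\epsilon\gamma W/2$. Some fixed $\sigma$ does at least as well as the average.

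*(ii)* Take $\epsilon=\frac14\min\{1,\sqrt{n\ln(1/\delta)/T}\}$. By (5), the gap is at least $\epsilon W$ whenever $\sigma Y_1(\hat p)\ge0$. The relative entropy between the two laws of the data is
$$\frac{2T\epsilon}n\ln\frac{1+\epsilon}{1-\epsilon}\le\frac{5T\epsilon^2}n\le\frac5{16}\ln\frac1\delta .$$
The two error probabilities of any test sum to at least $\frac12e^{-\mathrm{KL}}$ [Tsybakov 2009, Chapter 2]. So for one of the signs, $\sigma Y_1(\hat p)\ge0$ has probability at least $\frac14\delta^{5/16}$. This exceeds $\delta$ when $\delta\le1/8$. ∎

**Lemma B.4.** *Let $r\ge2$, $n\ge3$ and $m\ge28r+3$, and let $X$ be complete. Polynomial prices of degree $r$ have a tied family with $h=3$, size $\Omega_r(m^{r-1})$ and margin $\Omega_r(1)$.*

*Proof.* We first build quadratic prices whose revenue falls linearly with the distance from a set of designated allocations. We then add a degree-$r$ term that moves revenue between two bundles of each designated allocation. The constants $C_1,C_2,\dots$ depend only on $r$.

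*Step 1: items.* Choose the largest $k\ge1$ for which $M=4^k$ satisfies $7rM+3\le m$. Let $E=\mathbb F_2^k$. Form $r$ blocks, each consisting of seven tables of items. Tables $\mathsf a,\mathsf b$ are indexed by $E$, and tables $\mathsf c^1,\mathsf c^2,\mathsf c^3,\xi,\zeta$ are indexed by $E^2$.

Let $J_2$ be the set of items in the $\zeta$ tables, let $J_1$ be the set of items in the other tables, and put $J=J_1\cup J_2$. Give each item $j$ a weight $\omega_j$ equal to the reciprocal of the size of its table. Add three *anchor* items $*_1,*_2,*_3$ of weight 1. The resulting set $I$ has total weight $\omega(I)=7r+3$. Prices will not depend on items outside $I$, so we ignore those items.

*Step 2: a quadratic test.* A set $y\subseteq J$ fills each table with bits. Let $Q(y)$ be the sum over blocks of
$$\begin{aligned}\frac1M\sum_{i,i'\in E}\Big[&(\mathsf a_i+\mathsf a_{i'}-\mathsf a_{i+i'}-2\mathsf c^1_{ii'})^2+(\mathsf b_i+\mathsf b_{i'}-\mathsf b_{i+i'}-2\mathsf c^2_{ii'})^2\\&+(\mathsf a_i+\mathsf b_{i'}-\xi_{ii'}-2\mathsf c^3_{ii'})^2+(\xi_{ii'}-\zeta_{ii'})^2\Big].\end{aligned}$$
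A block contributes zero exactly when $\mathsf a$ and $\mathsf b$ are linear over $\mathbb F_2$, $\xi_{ii'}=\zeta_{ii'}=\mathsf a_i\oplus\mathsf b_{i'}$, and the $\mathsf c$ tables hold the carry bits. So the zeros of $Q$ are sets $y^\pi$ indexed by $\pi\in(E^2)^r$. In block $t$ of $y^\pi$, both $\xi$ and $\zeta$ equal the linear function $\langle\pi_t,\cdot\rangle$.

We claim that
$$\min_\pi\omega(y\triangle y^\pi)\le37\,Q(y).\tag{6}$$
Suppose a block contributes $\epsilon$. The squares are integers, so all four vanish outside an $\epsilon$ fraction of the pairs $(i,i')$. A function $E\to\mathbb F_2$ that violates additivity on at most an $\epsilon$ fraction of pairs differs from a linear function on at most an $\epsilon$ fraction of points [Blum et al. 1993; Bellare et al. 1996]. Apply this to $\mathsf a$ and $\mathsf b$.

Outside a $7\epsilon$ fraction of pairs, the four squares vanish and both tables agree with their linear functions at $i$, $i'$ and $i+i'$. For such a pair, the entries of the other five tables are those of the corresponding zero of $Q$. The block is thus within weight $2\epsilon+5\cdot7\epsilon$ of a zero, proving (6).

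*Step 3: turning the test into revenue.* A partition $\mathbf S=(S_1,S_2,\dots)$ of $I$ may have any number of parts, and is padded with empty parts. Its revenue under $p$ is $\operatorname{Rev}_p(\mathbf S)=\sum_ip(S_i)$. Put $\operatorname{dist}(\mathbf S,\mathbf S')=\sum_i\omega(S_i\triangle S_i')$. For $y\subseteq J$, define
$$\mathbf S(y)=\big(\{*_1\}\cup(y\cap J_1),\ \{*_2\}\cup(y\cap J_2),\ \{*_3\}\cup(J\setminus y)\big),\qquad\mathbf S^\pi=\mathbf S(y^\pi).$$

The revenue of a monomial $x_jx_{j'}$ is $[j\sim j']$, the indicator that $j$ and $j'$ share a part. On $\mathbf S(y)$ we have $y_j=[j\sim*_z]$ for $j\in J_z$. For distinct $j,j'\in J$,
$$[j\sim j']+y_j+y_{j'}-1=\begin{cases}2y_jy_{j'}&\text{if $j,j'$ lie in the same }J_z,\\ y_jy_{j'}&\text{otherwise.}\end{cases}$$
Substitute these identities into the multilinear expansion of $-Q$. This gives quadratic prices $p_1$ whose revenue on $\mathbf S(y)$ is a constant minus $Q(y)$.

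Each $j\in J$ occurs in at most $4M\omega_j$ squares of $Q$, and each square has weight $1/M$. Hence, for every $j\in I$, the monomials of $p_1$ containing $j$ have total absolute coefficient at most $C_1\omega_j$. For the anchors this uses $\omega(J)=7r$. Define
$$p_0(x)=p_1(x)+(C_1+1)\sum_{z=1}^2\sum_{j\in J_z}\omega_jx_j(x_{*_z}+x_{*_3})-C_2\sum_{1\le z<z'\le3}x_{*_z}x_{*_{z'}}.$$
The first two terms together have revenue at most some $C_3$ in absolute value on every partition. Set $C_2=2C_3+2\omega(I)$. Then
$$\operatorname{Rev}_{p_0}(\mathbf S(y))=R_0-Q(y)$$
for a number $R_0$ with $|R_0|\le C_3$. Also $|p_0(x)-p_0(x')|\le C_4\,\omega(x\triangle x')$ for all $x,x'$.

We claim that every partition, with its parts suitably ordered, satisfies
$$\operatorname{Rev}_{p_0}(\mathbf S)\le R_0-\tfrac1{74}\operatorname{dist}(\mathbf S,\mathbf S^\pi)\quad\text{for some }\pi.\tag{7}$$
If two anchors share a part, the revenue is at most $C_3-C_2\le R_0-2\omega(I)$. This suffices, as all distances are at most $2\omega(I)$.

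Otherwise, order the parts so that $*_z\in S_z$. Move each $j\in J_z$ that lies outside $S_z\cup S_3$ into $S_3$. Such a move covers distance $2\omega_j$ and raises revenue by at least $(C_1+1)\omega_j-C_1\omega_j=\omega_j$. We arrive at some $\mathbf S(y)$. It has revenue $R_0-Q(y)$, and by (6) it is within distance $74\,Q(y)$ of some $\mathbf S^\pi$. This proves (7).

*Step 4: the perturbation.* Choose a set $\mathcal A\subseteq E^2\setminus\{0\}$ of size $D=M/4$. For a table $\xi$ of bits, define $\hat\xi\in\mathbf R^{\mathcal A}$ by
$$\hat\xi(\chi)=-\frac2M\sum_{o\in E^2}\xi_o(-1)^{\langle\chi,o\rangle}.$$
The linear function $\langle\chi,\cdot\rangle$ maps to the coordinate vector of $\chi$ if $\chi\in\mathcal A$, and to zero otherwise. Complementing a table negates its image. If two tables differ in a fraction $\epsilon$ of their entries, their images differ by at most $2\epsilon$ in $\ell_\infty$. By Parseval's identity, they differ by at most $2\sqrt\epsilon$ in $\ell_2$.

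Take $\mathcal T\subseteq\mathcal A^r$ and the forms $A_\sigma$ from Lemma B.5. By Markov's inequality, at least half of the $\sigma\in\{\pm1\}^{\mathcal T}$ satisfy $\|A_\sigma\|\le C_5$. Fix such a $\sigma$ and set
$$g(x)=A_\sigma(\hat\xi^1,\dots,\hat\xi^r)-A_\sigma(\hat\zeta^1,\dots,\hat\zeta^r),$$
where $\xi^t,\zeta^t$ are the tables of block $t$ as filled by the bundle $x$. This is a polynomial of degree $r$ with $g(\emptyset)=0$. For every $\pi$,
$$g(S_1^\pi)=-g(S_2^\pi),\qquad g(S_3^\pi)=0,$$
so $\operatorname{Rev}_g(\mathbf S^\pi)=0$. For $\pi\in\mathcal T$, we have $g(S_1^\pi)=\sigma_\pi$.

If $a$ is empty or a part of some $\mathbf S^\pi$, then
$$|g(x)-g(a)|\le C_6\,\omega(x\triangle a)\quad\text{for all }x.\tag{8}$$
To prove this, put $\epsilon=\omega(x\triangle a)$ and expand each form multilinearly around $a$. At $a$, each argument is zero or a signed coordinate vector. A term with exactly one difference is therefore at most $2\epsilon$ in absolute value, since each axis-parallel line meets $\mathcal T$ at most once. A term with two or more differences is at most $2^rC_5\epsilon$, since each difference has $\ell_2$ norm at most $2\min\{1,\sqrt\epsilon\}$.

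*Step 5: the prices.* Let $C_7=C_6+74C_6C_4$ and
$$\tilde p(x)=g(x)+74C_6\,p_0(x)+C_7\,\omega(x).$$
By (8) and the Lipschitz bound on $p_0$, we have $\tilde p(x)\ge\tilde p(a)$ whenever $x\supseteq a$ and $a$ is as in (8). Taking $a=\emptyset$ shows that $\tilde p\ge0$.

For a partition $\mathbf S$ and the index $\pi$ from (7), summing (8) over the parts gives $\operatorname{Rev}_g(\mathbf S)\le C_6\operatorname{dist}(\mathbf S,\mathbf S^\pi)$. Hence
$$\operatorname{Rev}_{\tilde p}(\mathbf S)\le74C_6R_0+C_7\,\omega(I),$$
with equality at every $\mathbf S^\pi$. Since $\tilde p\ge0$, adding the unsold items as one more part cannot lower the revenue of an allocation. Since $n\ge3$, each $\mathbf S^\pi$ is feasible. So the right side equals $s(\tilde p)$, and it is at most some $C_8\ge2$.

The prices $p_\sigma=\tilde p/C_8$ now satisfy (a)–(c) for the tuples $\mathbf S^\pi$ with $\pi\in\mathcal T$, with margin $2/C_8$. Finally, $|\mathcal T|\ge D^{r-1}/(8r)$ and $D\ge(m-3)/(112r)$. ∎

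For $\mathcal T\subseteq[D]^r$ and $\sigma\in\{\pm1\}^{\mathcal T}$, write
$$A_\sigma(y^1,\dots,y^r)=\sum_{\pi\in\mathcal T}\sigma_\pi y_\pi,\qquad y_\pi=\prod_{t=1}^ry^t_{\pi_t}.$$
Let $\|A_\sigma\|$ be its maximum over Euclidean unit vectors $y^1,\dots,y^r$.

We need bounded norm when $\mathcal T$ has density of order $1/D$. Lucca and Pesenti [2026] obtain bounded norm for independent entries at density $D^{-1-\epsilon}$. Zhou and Zhu [2026] show that the centered Bernoulli tensor of density $1/D$ has norm of order $\sqrt{\ln D/\ln\ln D}$, because of crowded lines. We delete those lines and argue directly. As in their analysis, the cost of choosing each level set must not be paid repeatedly.

**Lemma B.5.** *Let $r\ge2$ and $D=4^k$ with $k\ge0$. There is a set $\mathcal T\subseteq[D]^r$ of size at least $D^{r-1}/(8r)$ that meets each axis-parallel line at most once and satisfies $\mathbf E_\sigma\|A_\sigma\|=O_r(1)$ for uniform signs.*

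*Proof.* Select each tuple independently with probability $1/(2rD)$. Let $\mathcal T$ consist of the selected tuples that share no axis-parallel line with another selected tuple. Then $\mathbf E|\mathcal T|\ge D^{r-1}/(4r)$, and always $|\mathcal T|\le D^{r-1}$. So $\mathcal T$ has the required size with probability at least $1/(8r)$. It therefore suffices to show $\mathbf E\|A_\sigma\|=O_r(1)$, with the expectation over both $\mathcal T$ and $\sigma$.

*Discretization.* Let $\mathcal Y$ be the set of vectors in $\mathbf R^D$ of squared norm at most 5 whose entries lie in $\{\pm2^{-j}:0\le j\le k\}$. Rounding magnitudes upward and varying signs shows that every unit vector lies in the convex hull of $\mathcal Y$. We may thus maximize over $y\in\mathcal Y^r$.

An entry $\pm2^{-j}$ has *level* $j$. The level of a tuple $\pi$ is the largest level among $y^1_{\pi_1},\dots,y^r_{\pi_r}$. A tuple of level $j$ is *heavy* if $|y_\pi|>4^{-j}$, and *light* otherwise.

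*Heavy tuples.* If a heavy tuple attains its level at coordinate $t$, then $|y_\pi|\le\prod_{t'\ne t}(y^{t'}_{\pi_{t'}})^2$. Each line in direction $t$ meets $\mathcal T$ at most once. The heavy tuples therefore contribute at most $r5^{r-1}$ in total.

*Light tuples.* Let $Z_j(y)$ be the contribution to $A_\sigma(y)$ of the light tuples of level $j$. Let $\rho_j(y)$ be the sum of $y_\pi^2$ over all light tuples of level $j$ in $[D]^r$, so that $\sum_j\rho_j\le5^r$. Let $n_i$ count the entries of level $i$ in $y^1,\dots,y^r$. Put
$$h_j=\ln(eD/4^j)\ge1,\qquad\theta_j=4^jh_j,\qquad B_j(y)=2\sum_{i\le j}n_ih_i .$$

For a light tuple of level $j$, we have $|4^jy_\pi|\le1$, and so
$$\cosh(\theta_jy_\pi)-1\le(4^jy_\pi)^2e^{h_j}=eD4^jy_\pi^2.$$
Averaging $e^{\theta_jZ_j}$ over the signs gives a product of hyperbolic cosines, which only increases if the deleted tuples are restored. Averaging next over the independent selections gives
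$$\mathbf E\,e^{\theta_jZ_j(y)}\le\exp\big(e4^j\rho_j(y)\big)\le\exp\big(e\theta_j\rho_j(y)\big).$$

The quantities $Z_j,\rho_j,B_j$ depend only on the truncation of $y$ that zeroes all entries of level greater than $j$. Summing over the distinct truncations,
$$\sum e^{-B_j}\le\Big(1+2\sum_{i\le j}e^{-2h_i}\Big)^{rD}\le\exp(r16^j/D).$$
Bound a maximum by the logarithm of a sum of exponentials, apply Jensen's inequality, and divide by $\theta_j\ge4^j$. This gives
$$\mathbf E\max_y\big\{Z_j(y)-e\rho_j(y)-B_j(y)/\theta_j\big\}\le r4^j/D.\tag{9}$$

For $i\le j$, we have $h_i/h_j\le1+(j-i)\ln4\le3^{j-i}$. Hence, for every $y$,
$$\sum_j\frac{B_j(y)}{\theta_j}\le2\sum_in_i4^{-i}\sum_{j\ge i}(3/4)^{j-i}\le8\sum_t\|y^t\|_2^2\le40r.$$
Summing (9) over $0\le j\le k$ and adding the heavy tuples, we conclude that
$$\mathbf E\|A_\sigma\|\le r5^{r-1}+e5^r+42r.\qquad∎$$
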